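\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\em Step #1.}}

\begin{document}
\title[Well-posedness for Poiseuille flow of nematics]{Global well-posedness in the energy space for the Poiseuille flow of nematic liquid crystals}
\author{Claude}
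\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Poiseuille flow of nematic liquid crystals in the full Ericksen-Leslie model, with general Leslie coefficients. The velocity solves a parabolic equation, the director solves a quasilinear wave equation, and gradients can blow up in finite time. Weak solutions were known to exist on bounded time intervals under extra assumptions on the initial flux, and their uniqueness was open. We prove that, for all initial data of finite energy, there is exactly one global weak solution that satisfies the local balance laws of energy and of wave momentum. It obeys an energy identity and depends continuously on the data. We also show that uniqueness fails if the momentum law is dropped. The proof uses the potentials of energy and momentum as independent variables, together with a shift of the Riemann variables that removes the flux from the wave equation.
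\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence, uniqueness and stability of global weak solutions of
\begin{align}\label{sys}\begin{split}
u_t&=\big(g(\theta)u_x+h(\theta)\theta_t\big)_x,\\
\theta_{tt}+\gamma\theta_t&=c(\theta)\big(c(\theta)\theta_x\big)_x-h(\theta)u_x,
\end{split}\end{align}
for $(x,t)\in\R\times[0,\infty)$. The initial data are only required to have finite energy:
\begin{equation}\label{data}
(u,\theta,\theta_t)(\cdot,0)=(u_0,\theta_0,\theta_1),\qquad u_0,\ \theta_0',\ \theta_1\in L^2(\R).
\end{equation}
We allow $\gamma$ to depend on $\theta$, and we assume throughout that
\begin{equation}\label{coef}
c,g,h,\gamma\in C^2(\R)\ \text{ are bounded with their first two derivatives},\quad \inf c>0,\quad \inf g>0 .
\end{equation}
The physical coefficients also satisfy the dissipation condition
\begin{equation}\label{diss}
\gamma g\ge h^2 ,
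\end{equation}
which is assumed only where it is mentioned.

We first recall the model and the earlier work. Our results are stated in Section \ref{results}.

\subsection{Poiseuille flows in the Ericksen-Leslie model}
The theory of Ericksen \cite{Er} and Leslie \cite{Le} describes a nematic liquid crystal by a velocity $\mathbf u$ and a unit director $\mathbf n$. If the inertia of the director is retained, then flows of the form
\[
\mathbf u=(0,0,u(x,t))^T,\qquad \mathbf n=(\sin\theta(x,t),0,\cos\theta(x,t))^T
\]
are governed by \eqref{sys}, with $\gamma=\alpha_3-\alpha_2$ and
\begin{align*}
g&=\alpha_1\sin^2\theta\cos^2\theta+\frac{\alpha_5-\alpha_2}2\sin^2\theta+\frac{\alpha_3+\alpha_6}2\cos^2\theta+\frac{\alpha_4}2,\\
h&=\alpha_3\cos^2\theta-\alpha_2\sin^2\theta,\qquad c^2=K_1\cos^2\theta+K_3\sin^2\theta .
\end{align*}
Here $\alpha_i$ are the Leslie coefficients and $K_1,K_3>0$ are Frank constants. The usual relations among the $\alpha_i$ imply \eqref{coef} and \eqref{diss}; see \cite{CHL} for these facts. We have normalized the density and the inertial constant to one, which is done by rescaling $u$ and the coefficients. A constant pressure gradient only adds a multiple of $t$ to $u$.

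\subsection{Earlier results related to this work}

\subsubsection{On the variational wave equation}
For $h=\gamma=0$ the second equation in \eqref{sys} is the variational wave equation. Its smooth solutions can form cusps \cite{GHZ}, after which they can be continued in a dissipative \cite{ZZ,BH} or in a conservative way. Bressan and Zheng \cite{BZ} constructed conservative solutions from a semilinear system in characteristic coordinates. Holden and Raynaud \cite{HR} obtained a semigroup by including two energy measures in the state. Uniqueness of conservative solutions is due to Bressan, Chen and Zhang \cite{BCZ}; see \cite{CCDS} for more general wave equations and \cite{BC} for a Lipschitz metric. Grunert and Reigstad \cite{GR} introduced a regularization of the equation by two transported densities.

\subsubsection{On the Poiseuille flow}
Chen, Huang and Liu \cite{CHL} treated the case $g=h=1$, $\gamma=2$. They proved that cusps form, and they discovered that the flux $u_x+\theta_t$ stays bounded when this happens. They constructed a weak solution with an energy inequality on each interval $[0,T]$. For this they assumed that $u_0,\theta_0\in H^1$, that $u_0'+\theta_1$ is bounded and H\"older continuous, and that $u_0',\theta_0',\theta_1$ tend to zero at infinity. Their proof rests on the Schauder theorem. They left uniqueness as an open question, and for that reason did not claim a solution on $[0,\infty)$.

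For general Leslie coefficients, cusp formation was proved by Chen and Sofiani \cite{CS}. Existence on $[0,T]$ was proved by Chen, Liu and Sofiani \cite{CLS}, for $u_0,\theta_0\in H^1$, $\theta_1\in L^2$ and $u_0'+(h/g)(\theta_0)\theta_1\in H^1\cap L^1$. Existence results on an interval and in a tube are given in \cite{CHZ} and \cite{CHXZ}. To our knowledge, neither uniqueness nor continuous dependence beyond the first singularity has been proved for the coupled system \eqref{sys}, and existence has not been proved for all data \eqref{data}.

\subsection{Main results of this paper}\label{results}
We use the notation
\begin{equation}\label{RSJ}
R=\theta_t+c\theta_x,\quad S=\theta_t-c\theta_x,\quad J=gu_x+h\theta_t,\quad
k=\frac hg,\quad \sigma=\frac12\Big(\gamma-\frac{h^2}g\Big),\quad \kappa=\frac{c'}{4c}.
\end{equation}
The energies $R^2$ and $S^2$ of backward and forward waves may concentrate. As in \cite{BZ,HR}, we therefore record them by measures $\mu$ and $\nu$. With
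\[
e=\mu+\nu,\qquad \pi=(\mu-\nu)/c,
\]
system \eqref{sys} and its balance laws of energy and of wave momentum read
\begin{align}\label{cons}\begin{split}
u_t&=J_x,\\
\theta_{tt}-(c^2\theta_x)_x&=Q_W:=-\kappa(e-2RS)-2\sigma\theta_t-kJ,\\
e_t-(c^2\pi)_x&=Q_E:=-2\sigma(e+2RS)-4kJ\theta_t,\\
\pi_t-e_x&=Q_M:=-2\sigma\pi-4kJ\theta_x .
\end{split}\end{align}

\begin{definition}
A {\em state} consists of data \eqref{data} and two finite measures $\mu^0\ge R_0^2\,dx$, $\nu^0\ge S_0^2\,dx$, where $R_0,S_0=\theta_1\pm c(\theta_0)\theta_0'$. It is {\em exact} if the absolutely continuous parts of these measures are $R_0^2\,dx$ and $S_0^2\,dx$. Data \eqref{data} given without measures are identified with the exact state $\mu^0=R_0^2\,dx$, $\nu^0=S_0^2\,dx$.
\end{definition}

\begin{definition}\label{defsol}
Let $\theta$ be continuous. Suppose that, for every $T$, we have $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$, and $\theta_t,\theta_x$ are weakly continuous from $[0,T]$ to $L^2$.
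\begin{itemize}
\item[(i)] $(u,\theta)$ is a {\em weak solution} if \eqref{sys} holds in distributions, with $c(c\theta_x)_x=(c^2\theta_x)_x-cc'\theta_x^2$.
\item[(ii)] $(u,\theta,\mu,\nu)$ is a {\em conservative solution} if the measures $\mu^t\ge R^2dx$ and $\nu^t\ge S^2dx$ are vaguely continuous in $t$, have bounded mass on bounded time intervals, and \eqref{cons} holds in distributions.
\end{itemize}
\end{definition}

The word conservative means that no energy is lost except by viscosity. The definition involves no characteristics and no regularity beyond the energy class.

\smallskip
\noindent\underline{\bf Global existence and uniqueness.}

\begin{thm}\label{main}
For every initial state, in particular for all data \eqref{data}, there is exactly one conservative solution on $\R\times[0,\infty)$. It has the following properties.
\begin{itemize}
\item[(i)] The energy $\cE(t)=\frac12\|u(t)\|_{L^2}^2+\frac14e^t(\R)$ satisfies, for every $t\geq 0$,
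\begin{equation}\label{enid}
\cE(t)+\int_0^t\!\!\int_\R\Big(\frac{J^2}g+\frac\sigma2(e+2RS)\Big)=\cE(0).
\end{equation}
\item[(ii)] If the initial state is exact, so is the state at every time, and for a.e.\ $t$ the singular part of $e^t$ is carried by $\{c'(\theta)=0\}$. Hence $(u,\theta)$ is a weak solution of \eqref{sys}. Under \eqref{diss} it satisfies, for every $t\geq0$,
\begin{equation}\label{enineq}
\frac12\int_\R(u^2+\theta_t^2+c^2\theta_x^2)(x,t)\,dx+\int_0^t\!\!\int_\R\Big(\frac{J^2}g+2\sigma\theta_t^2\Big)\le\cE(0).
\end{equation}
\item[(iii)] On each strip $\R\times[0,T]$, $\theta$ is H\"older continuous with exponent $1/2$, and $\|J(t)\|_{L^\infty}\le C_Tt^{-3/4}$. If $J(\cdot,0)\in L^\infty$, then $J$ and $u$ are bounded on the strip and $u\in L^\infty(0,T;H^1_{loc})$.
\end{itemize}
\end{thm}

In particular the conservative solutions form a semigroup on the set of states, and it preserves the exact ones.

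\smallskip
\noindent\underline{\bf Continuous dependence.}
We say that states {\em converge weakly} if their energies are bounded, $\theta$ converges locally uniformly, $u,\theta_t,\theta_x$ converge weakly in $L^2$, and $\mu,\nu$ converge vaguely.

\begin{thm}\label{cont}
If a sequence of initial states converges weakly, then the states of the conservative solutions converge weakly at every time, and $\theta^j\to\theta$ locally uniformly in $(x,t)$.

Suppose in addition that \eqref{diss} holds and that $\cE^j(0)\to\cE(0)$, as is the case when data \eqref{data} converge in the energy norm. Then $J^j\to J$ in $L^2(\R\times(0,T))$ for every $T$, and $u^j(t)\to u(t)$ in $L^2$ for every $t$. Also $(\theta^j_t,\theta^j_x)(t)\to(\theta_t,\theta_x)(t)$ in $L^2$ at every time at which $e^t=(R^2+S^2)\,dx$.
\end{thm}

\noindent\underline{\bf Sharpness of the uniqueness class.}
Neither the energy inequality nor the local energy balance is enough for uniqueness.

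\begin{thm}\label{nonuniq}
Assume \eqref{diss} and that $c$ is not constant. There are data \eqref{data}, with $u_0\in H^1$ and $J(\cdot,0)\in L^\infty$, that admit a one-parameter family of distinct global weak solutions. Each of them satisfies \eqref{enineq} and, with suitable measures $\mu,\nu$, the first three equations of \eqref{cons}.
\end{thm}

We do not claim that the data in Theorem \ref{nonuniq} satisfy the further decay and smoothness hypotheses of \cite{CHL,CLS}.

The paper is arranged as follows. Section \ref{ideas} contains the energy identity and an outline of the proofs. The flux is estimated in Section \ref{flux}, and solutions are constructed in Section \ref{exist}. In Section \ref{semi} we show that every conservative solution solves a semilinear system in characteristic coordinates. Theorems \ref{main} and \ref{cont} are proved in Section \ref{uniq}, and Theorem \ref{nonuniq} in Section \ref{non}. Two computations are placed in the appendix.

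\section{Balance laws and ideas of the analysis}\label{ideas}

\subsection{Energy identity and a product rule}
For a smooth solution of \eqref{sys}, take $\mu=R^2$ and $\nu=S^2$. Then $e=2(\theta_t^2+c^2\theta_x^2)$, $\pi=4\theta_t\theta_x$ and $\kappa(e-2RS)=cc'\theta_x^2$, while $\gamma\theta_t+hu_x=2\sigma\theta_t+kJ$. So the second line of \eqref{cons} is the wave equation, and the last two lines are its products with $4\theta_t$ and $4\theta_x$.

We abbreviate $L^r(0,T;Z)$ by $L^r_tZ$.

\begin{prop}\label{energy}
Every conservative solution satisfies \eqref{enid}. On $[0,T]$, the energy, the norms of $J$ and $u_x$ in $L^2_tL^2$, and the $C^{1/2}$ seminorm of $\theta$ are bounded in terms of $T$ and $\cE(0)$.
\end{prop}

\begin{proof}
Test the third equation of \eqref{cons} with cutoffs in $x$ tending to one, and divide by four. Add
\[
\frac12\frac d{dt}\|u\|_{L^2}^2=-\int Ju_x=-\int\frac{J^2}g+\int kJ\theta_t .
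\]
This gives \eqref{enid}. Since $0\le e+2RS\le2e$, Gronwall's inequality gives the integral bounds. Finally, $\theta$ is $1/2$-H\"older in $x$. Averaging over an interval of length $l$ gives $|\theta(x,t)-\theta(x,t')|\le C\sqrt l+C|t-t'|/\sqrt l$, and we take $l=|t-t'|$.
\end{proof}

\begin{lemma}\label{product}
Let $\theta\in C\cap H^1_{loc}$, and suppose that $Q=\theta_{tt}-(c^2\theta_x)_x$ is a Radon measure. For every $\psi\in C\cap H^1_{loc}$,
\begin{align*}
(\psi\theta_t)_t-(\psi c^2\theta_x)_x&=\psi_t\theta_t-c^2\psi_x\theta_x+\psi Q,\\
(\psi\theta_x)_t-(\psi\theta_t)_x&=\psi_t\theta_x-\psi_x\theta_t .
\end{align*}
\end{lemma}

\begin{proof}
Mollify $\psi$. The mollifications converge locally uniformly and in $H^1_{loc}$.
\end{proof}

\subsection{Main ideas of the proofs}
We allow $\mu>R^2$ and $\nu>S^2$ because this makes the class of conservative solutions weakly closed. Existence and continuous dependence then follow from compactness. Only afterwards do we show that no such defect can be created. This order of argument is in the spirit of \cite{ZZ}.

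For uniqueness we follow the plan of \cite{BCZ}: recover the semilinear system from an arbitrary conservative solution, and then compare two solutions of that system. Both parts require new arguments.

For the first part we use the potentials of $e$ and $\pi$ as independent variables. To see why, consider a smooth solution with $h=\gamma=0$, and put $\xi=x+\int^xe$, $\tau=t+\int^x\pi$. Then
\[
c\,d\tau+d\xi=(1+2R^2)(c\,dt+dx),\qquad c\,d\tau-d\xi=(1+2S^2)(c\,dt-dx).
\]
The characteristic speeds are therefore still $\pm c$, but $x,t,\theta$ have become Lipschitz functions. Characteristic coordinates can then be found by an integrating factor.

For the second part, the obstacle is that the force $kJ$ is rough and is evaluated at different points for the two solutions. As in \cite{CHL}, we write $J=v_t$. We then replace $R,S$ by $R+kv$, $S+kv$. This exchanges $v_t$ for $v_x$, which has one more spatial derivative. It remains to estimate the difference of two potentials $v$ in $L^\infty_tL^2\cap L^2_tH^1$, and for this the parabolic equation only needs the difference of $h\theta_t$ in $H^{-1}$. The comparison closes using energy norms alone.

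\section{Estimates on $J=v_t$}\label{flux}

Fix a conservative solution and a time $T$. Since $u_0$ need not be integrable, we put $\bar u=(1-\partial_x^2)^{-1}u_0\in H^2$ and
\begin{equation}\label{defv}
v=-\bar u'+\int_0^tJ\,dt',\qquad\text{so that}\qquad v_t=J,\quad v_x=u-\bar u .
\end{equation}
Proposition \ref{energy} gives
\begin{equation}\label{vreg}
v\in L^\infty_tH^1\cap L^2_tH^2,\qquad v_t\in L^2_tL^2 .
\end{equation}
Thus $v$ is bounded and H\"older continuous, and $v_x\in L^4_tL^\infty$. For the exceptional times at which $v(t)\notin H^2$ we set $v_x(t)=0$.

The next proof uses the idea of \cite{CHL} of trading $\theta_{tt}$ for spatial derivatives, and the fundamental solution as in \cite{CLS}.

\begin{lemma}\label{Jbound}
For $0<t\le T$ we have $\|J(t)\|_{L^\infty}\le Ct^{-3/4}$ and $\|J(t)\|_{L^\infty}\le C(1+\|J(0)\|_{L^\infty})$.
\end{lemma}

\begin{proof}
The function $P=J/g=u_x+k\theta_t$ is weakly continuous in time with values in $H^{-1}$. By Lemma \ref{product} with $\psi=k(\theta)$,
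\[
P_t-(gP)_{xx}=(kc^2\theta_x)_x+k'RS+kQ_W=\partial_xf_1+f_2+f_3 .
\]
Here $f_1\in L^\infty_tL^2$, $f_2(t)$ is a measure of uniformly bounded variation, and $f_3\in L^2_tL^2$.

Let $\phi_0\in C_c^\infty(\R)$ with $\|\phi_0\|_{L^1}=1$. Solve $\phi_{t'}+g\phi_{xx}=0$ for $t'<t$ with $\phi(t)=\phi_0$. The coefficient $g(\theta)$ is bounded, uniformly positive and H\"older continuous. Hence $\phi$ is a classical solution, and it is given by a fundamental solution $\Gamma$ with
\[
|\partial_x^i\Gamma|\le C(t-t')^{-(1+i)/2}\exp\Big(-\frac{|x-x'|^2}{C(t-t')}\Big),\qquad i=0,1,2;
\]
see \cite[Chapter IV]{LSU}. In particular $\|\partial_x^i\phi(t')\|_{L^r}\le C(t-t')^{-(1+i-1/r)/2}$. Using $\phi$ as a test function, we get
\[
\Big|\int P(t)\phi_0-\int P(0)\phi(0)\Big|\le C\int_0^t\Big((t-t')^{-3/4}+(t-t')^{-1/2}+(t-t')^{-1/4}\|f_3(t')\|_{L^2}\Big)dt'\le C.
\]
The initial term is bounded both by $Ct^{-3/4}\|P(0)\|_{H^{-1}}$ and by $C\|P(0)\|_{L^\infty}$.
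\end{proof}

Together with Proposition \ref{energy} and $u_x=J/g-k\theta_t$, this proves (i) and (iii) of Theorem \ref{main}. We also need the bounded continuous function $U=\int_0^tv_x\,dt'$. By Lemma \ref{Jbound} and the H\"older continuity of $\theta$,
\begin{equation}\label{Ubound}
U_x=\int_0^t\frac Jg\,dt'-t\bar u'-\int_{\theta_0}^\theta k\ \in\ L^\infty(\R\times(0,T)).
\end{equation}

\section{Global existence}\label{exist}

\subsection{A regularized wave equation with a given force}
Write $\partial_\pm=\partial_t\pm c\partial_x$. For complex unknowns $\cR,\cS$ with real parts $R,S$, consider
\begin{align}\label{complex}\begin{split}
\theta_t&=\tfrac12(R+S),\\
\partial_-\cR&=\kappa(\cR^2-|\cS|^2)-\sigma(\cR+S)-kF,\\
\partial_+\cS&=\kappa(\cS^2-|\cR|^2)-\sigma(\cS+R)-kF .
\end{split}\end{align}
For $\sigma=F=0$ this is the system of \cite{GR}, written in complex form.

\begin{lemma}\label{classical}
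Let $F\in C^\infty\cap L^2(\R\times[0,T])$ be real. At $t=0$, or at $t=T$, prescribe $\theta\in C^2$ and $\cR,\cS\in C^1\cap L^2$ with positive imaginary parts and with $R-S=2c\theta_x$. Then \eqref{complex} has a unique $C^1$ solution on $\R\times[0,T]$, and $R,S=\theta_t\pm c\theta_x$. The measures $\mu=|\cR|^2dx$ and $\nu=|\cS|^2dx$ satisfy the last three equations of \eqref{cons}, with $F$ in place of $J$. Moreover,
\begin{equation}\label{growth}
\Big|\frac d{dt}e^t(\R)\Big|\le C\big(e^t(\R)+\|F(t)\|_{L^2}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The two directions of time are treated in the same way, so we go forward. By finite speed of propagation it suffices to work in a triangle whose sides move inward with speed $\sup c$. The system is diagonal, so it has a unique local $C^1$ solution \cite{LY}. The relation $R-S=2c\theta_x$ and the balance laws are checked in Appendix \ref{appA}.

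The solution continues as long as $\cR,\cS$ stay bounded. Indeed, $\nabla\theta$ is then bounded, and $\cR_x,\cS_x$ solve linear equations with bounded coefficients along the characteristics.

The energy law bounds $\int e\,dx$ on the sections of the triangle. The energy flux across a forward characteristic is $2c|\cR|^2$. Integrating the energy law over the part of the triangle to the right of such a curve therefore bounds $\int|\cR|^2dt$ along it. The imaginary part of $\cS$ stays positive, because $\partial_+\operatorname{Im}\cS=(2\kappa S-\sigma)\operatorname{Im}\cS$. With $f=-\kappa|\cR|^2-\sigma R-kF$ we compute
\[
\partial_+\log\frac{1+|\cS|^2}{\operatorname{Im}\cS}=\sigma+\frac{2(f-\kappa)S-2\sigma|\cS|^2}{1+|\cS|^2}\le C(1+|\cR|^2+|F|).
\]
Since $|\cS|\le(1+|\cS|^2)/\operatorname{Im}\cS$, this bounds $\cS$. The same argument bounds $\cR$. Letting the triangle grow, we find that the total energy is finite, and \eqref{growth} follows from the energy law.
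\end{proof}

\subsection{Weak compactness}
Let $\zeta_j$ be a smooth probability density supported in $\{|x|<1/j,\ 1/j<t<2/j\}$. Let $0\le\chi_j(x)\le1$ be a smooth cutoff equal to one on $[-j,j]$. For $J$ extended by zero to $t<0$, put $\mathcal M_jJ=\chi_j\,(\zeta_j*J)$.

\begin{lemma}\label{compact}
Let $(u^j,\theta^j,\mu^j,\nu^j)$ be conservative solutions on $[0,T]$. Alternatively, let them satisfy Definition \ref{defsol}(ii) with $\mathcal M_jJ^j$ in place of $J^j$ in the last three equations of \eqref{cons}. Suppose that $\sup_t\cE^j(t)$, $\|J^j\|_{L^2_tL^2}$ and $\theta^j(0,0)$ are bounded. Then a subsequence converges to a conservative solution. The states converge weakly at every time, $\theta^j$ converges locally uniformly, and $J^j$ converges weakly in $L^2$.
\end{lemma}

\begin{proof}
The $\theta^j$ are uniformly H\"older continuous. By the equations, $u^j,\theta^j_t,e^j,\pi^j$ are equicontinuous in time as distributions in $x$. This gives a subsequence converging in the stated sense. The inequalities $\mu^t\ge R^2dx$ and $\nu^t\ge S^2dx$ persist by lower semicontinuity. The limit $u$ lies in $C([0,T];L^2)$, since $u\in L^2_tH^1$ and $u_t\in L^2_tH^{-1}$.

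Continuous functions of $\theta^j$ converge locally uniformly. So it remains to pass to the limit in $R^jS^j$, $F^j\theta^j_t$ and $F^j\theta^j_x$, where $F^j$ is $J^j$ or $\mathcal M_jJ^j$. The measures $Q_W^j$ are locally bounded, and so converge weakly to $\theta_{tt}-(c^2\theta_x)_x$. By Lemma \ref{product}, the two expressions
\begin{equation}\label{null}
\psi^j_t\theta^j_t-c(\theta^j)^2\psi^j_x\theta^j_x,\qquad \psi^j_t\theta^j_x-\psi^j_x\theta^j_t
\end{equation}
converge to the corresponding expressions for the limit whenever $\psi^j\to\psi$ locally uniformly and weakly in $H^1_{loc}$. The choice $\psi^j=\theta^j$ treats $R^jS^j$.

Next take $\psi^j=v^j$ or $\psi^j=\zeta_j*v^j$. On a compact subset of $\{t>0\}$ we have $F^j=\psi^j_t$ for large $j$. The uniform bounds \eqref{vreg} show that $\psi^j\to v$ locally uniformly and that $\psi^j_x\to v_x$ strongly in $L^2_{loc}$. Hence the second terms in \eqref{null} converge, and so do the first.
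\end{proof}

\subsection{Construction of a solution}\label{construct}
Given a state, let $\theta_0^j,\theta_1^j$ be mollifications of $\theta_0,\theta_1$. The associated functions $R_0^j,S_0^j$ converge in $L^2$. Define $\cR_0^j$ to have real part $R_0^j$ and imaginary part the square root of
\[
(\text{mollification of }\mu^0-R_0^2\,dx)+j^{-1}\exp(-x^2).
\]
Define $\cS^j_0$ in the same way.

We solve \eqref{complex} with $F=\mathcal M_jJ$, coupled with $u_t=(gu_x+h\theta_t)_x$ and $u(0)=u_0$. The force on $[0,(i+1)/j]$ depends only on $J$ on $[0,i/j]$. We can therefore alternate between Lemma \ref{classical} and the standard $L^2$ theory of the linear equation for $u$. That theory gives
\begin{equation}\label{para}
\|u(t)\|_{L^2}^2+\int_0^t\|J\|_{L^2}^2\le C\|u_0\|^2_{L^2}+C\int_0^te^{t'}(\R)\,dt' .
\end{equation}
Since $\int_0^t\|F\|_{L^2}^2\le\int_0^t\|J\|_{L^2}^2$, the estimates \eqref{growth} and \eqref{para} yield bounds independent of $j$ on every $[0,T]$. Lemma \ref{compact} and a diagonal argument give a conservative solution on $[0,\infty)$ with the prescribed initial state. We have not used \eqref{diss}.

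\section{The semilinear system in characteristic coordinates}\label{semi}

\subsection{Statement of the system}
Fix a conservative solution. We first extend it to negative times. By Section \ref{construct} there is a conservative solution $(\check u,\check\theta,\check\mu,\check\nu)$ for the coefficients obtained by replacing $(h,\sigma)$ with $(-h,-\sigma)$, with initial state $(u_0,\theta_0,-\theta_1,\nu^0,\mu^0)$. We fix one such solution for each initial state, and set
\[
(\theta,v,\mu,\nu)(t)=(\check\theta,\check v,\check\nu,\check\mu)(-t)\qquad\text{for }t<0 .
\]
The last three equations of \eqref{cons} then hold on $\R\times(-1,1)$ with $J=v_t$. The bounds \eqref{vreg} and $U,U_x\in L^\infty$ hold there too. Constants in this section and the next may depend on these bounds.

Introduce the shifted variables
\[
V=kv,\quad \tilde R=R+V,\quad \tilde S=S+V,\quad \tilde\mu=\mu+2VR+V^2,\quad \tilde\nu=\nu+2VS+V^2 .
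\]
The measures $\tilde\mu\ge\tilde R^2dx$ and $\tilde\nu\ge\tilde S^2dx$ have bounded mass.

\begin{prop}\label{lag}
There are a region $\cO$ in the $(X,Y)$-plane, a Lipschitz map $\Psi=(x,t)$ on $\cO$, and matrix functions
\[
G^-=\begin{pmatrix}p&r\\r&m\end{pmatrix},\qquad G^+=\begin{pmatrix}q&s\\s&n\end{pmatrix}
\]
with the following properties.
\begin{itemize}
\item[(a)] $\cO$ lies between the line $X+Y=0$, where $t<-1/4$, and a decreasing curve, where $t>1/4$. The functions $X-x$ and $Y+x$ are bounded, and $\Theta=\theta\circ\Psi$ is Lipschitz.
\item[(b)] $G^\pm\ge0$ and $C^{-1}\le\tr G^\pm\le C$.
\item[(c)] On almost every horizontal line, $G^+$ is absolutely continuous and
\begin{equation}\label{ode}
x_X=\frac p2,\qquad t_X=\frac p{2c},\qquad \Theta_X=\frac{r-kvp}{2c},\qquad G^+_X=AG^++G^+A^T,
\end{equation}
where the coefficients are evaluated at $\Theta$, the functions $v,v_x$ are evaluated at $\Psi$, and
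\begin{equation}\label{A}
A=\frac1{2c}\begin{pmatrix}\kappa r&-\kappa p\\ -\kappa m-\sigma r+N+kcv_xp&\ \kappa r-(\sigma+2\kappa kv)p\end{pmatrix},
\end{equation}
with $N=(k'+2\kappa k)vr+(2\sigma-k'v)kvp$.
\item[(d)] For $|t|<1/4$, let $X(t,Y)$ be the least $X$ with $t(X,Y)=t$, and let $y(t,Y)=x(X(t,Y),Y)$. For $\va\in C_c(\R)$,
\begin{equation}\label{push}
\int\va(y(t,Y))\,(q,s,n)(X(t,Y),Y)\,dY=\int\va\,\big(dx,\ \tilde S\,dx,\ d\tilde\nu^t\big).
\end{equation}
\item[(e)] For two solutions with the same initial state, these objects can be chosen so that the sets $\{t<0\}$ coincide and all the functions agree there.
\end{itemize}
Statements {\rm(c)} and {\rm(d)} also hold for the other family. It is obtained by exchanging $(X,p,r,m,\tilde R,\tilde\mu)$ with $(Y,q,s,n,\tilde S,\tilde\nu)$ and changing the signs of $x_X$ and $v_x$ in \eqref{ode} and \eqref{A}.
\end{prop}

System \eqref{ode} is a forced and shifted form of the systems in \cite{BZ,HR,CHL}. Since $v_x\in L^1_tL^\infty$, we have $\int|A|\,dX\le C$ on almost every horizontal line. For $-1/4<t_1<t_2<1/4$ and Borel $\va\ge0$, formula \eqref{push} gives
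\begin{equation}\label{area}
\iint_{t_1\le t\le t_2}\va(\Psi)\frac{pq}{2c}\,dXdY=\int_{t_1}^{t_2}\!\!\int\va\,dxdt,\qquad
\iint_{t_1\le t\le t_2}(pn+mq)\,dXdY\le C(t_2-t_1).
\end{equation}

\subsection{Proof of Proposition \ref{lag}}
We write $f\simeq f'$ if $C^{-1}f'\le f\le Cf'$. Inequalities between $2$-forms refer to the orientation $dx\wedge dt$.

\step1 {\em The potentials of energy and momentum.}
Put
\[
\tilde e=\tilde\mu+\tilde\nu=e+4V\theta_t+2V^2,\qquad \tilde\pi=(\tilde\mu-\tilde\nu)/c=\pi+4V\theta_x .
\]
Apply Lemma \ref{product} with $\psi=V$. All terms containing $v_t$ cancel, and we obtain
\begin{align*}
\tilde e_t-(c^2\tilde\pi)_x&=-2\sigma(e+2RS)-4\kappa V(e-2RS)+4k'vRS-4kc^2v_x\theta_x+4(k'v-2\sigma)V\theta_t,\\
\tilde\pi_t-\tilde e_x&=-2\sigma\pi-4kv_x\theta_t-4VV_x .
\end{align*}
The right sides are measures in $x$ whose variation is bounded uniformly in $t$.

Let $\av{\cdot}$ denote convolution in $x$ with a smooth probability density that is supported in $[-\ve,\ve]$ and bounded by $C/\ve$. Put
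\[
c_\ve=c(\av\theta),\qquad \lambda_\ve(t)=\sup_x\|\theta_x(t)\|_{L^2(x-\ve,x+\ve)} .
\]
Then $\lambda_\ve$ is bounded and tends to zero for each $t$. Moreover,
\begin{equation}\label{osc}
\av e+\av{\tilde e}\le C/\ve,\qquad |c(\theta(x',t))-c_\ve(x,t)|\le C\sqrt\ve\,\lambda_\ve(t)\quad\text{for }|x'-x|\le\ve .
\end{equation}
Write $\av\pi\av{c^2\pi}-\av{\mu-\nu}^2$ as a double integral against $(\mu-\nu)\otimes(\mu-\nu)$ and symmetrize. The integrand acquires the factor $(c_1-c_2)^2/(2c_1c_2)$, where $c_1,c_2$ are the values of $c$ at the two points. By \eqref{osc}, this {\em quadratic} factor gives
\begin{equation}\label{second}
\av e^2-\av\pi\av{c^2\pi}=4\av\mu\av\nu+O(\lambda_\ve^2\av e).
\end{equation}
The same formula holds for the shifted measures.

For a large constant $\Lambda$, define
\[
\xi=\Lambda x+\int_{-\infty}^x\av{\tilde e},\qquad \tau=\Lambda t+\int_{-\infty}^x\av{\tilde\pi}.
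\]
With terms $O(1)$ bounded independently of $\ve$ and $\Lambda$, we have
\begin{equation}\label{dxi}
d\xi=(\Lambda+\av{\tilde e})\,dx+\big(\av{c^2\tilde\pi}+O(1)\big)dt,\qquad
d\tau=\av{\tilde\pi}\,dx+\big(\Lambda+\av{\tilde e}+O(1)\big)dt .
\end{equation}
By \eqref{second}, $d\xi\wedge d\tau=\Delta\,dx\wedge dt$, where
\[
\Delta=\Lambda^2+2\Lambda\av{\tilde e}+4\av{\tilde\mu}\av{\tilde\nu}+O(\Lambda+\av{\tilde e}).
\]
Since $V$ is bounded, $1+\av{\tilde\mu}\simeq1+\av\mu$ and $1+\av{\tilde\nu}\simeq1+\av\nu$. Hence, for $\Lambda$ large and fixed,
\begin{equation}\label{Delta}
\Delta\simeq(1+\av\mu)(1+\av\nu).
\end{equation}
We also take $\Lambda$ so large that $|\tau-\Lambda t|\le\Lambda/8$.

We have $\xi_x\ge\Lambda$, and the derivative of $\tau$ in $t$ at fixed $\xi$ is $\Delta/\xi_x\ge C^{-1}$. Changing one variable at a time, we see that $(x,t)\mapsto(\xi,\tau)$ is bi-Lipschitz for fixed $\ve$. Its image contains the strip $\Sigma=\{|\tau|<3\Lambda/4\}$. Let $\Psi_\ve$ be its inverse on $\Sigma$.

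\step2 {\em Six differential forms.}
The forms
\[
\varpi_W=\av{\theta_t}dx+\av{c^2\theta_x}dt,\qquad \varpi_E=\av e\,dx+\av{c^2\pi}dt,\qquad \varpi_M=\av\pi\,dx+\av e\,dt
\]
satisfy $d\varpi_I=\av{Q_I}\,dt\wedge dx$ for $I=W,E,M$. Define
\begin{equation}\label{omega}
\omega_0^\mp=c_\ve\,dt\pm dx,\qquad \omega_1^\mp=c_\ve\,d\av\theta\pm\varpi_W,\qquad \omega_2^\mp=\tfrac12(c_\ve\varpi_M\pm\varpi_E).
\end{equation}
Let $(f_0^-,f_1^-,f_2^-)=(1,\av R,\av\mu)$ and $(f_0^+,f_1^+,f_2^+)=(1,\av S,\av\nu)$. By \eqref{osc},
\[
\omega_j^\pm=f_j^\pm\omega_0^\pm+O\big(\sqrt\ve\,\lambda_\ve\av e^{j/2}\big),\qquad |f_j^\pm|\le\av e^{j/2}\qquad(j=1,2).
\]
Write $\approx$ for equality of $2$-forms up to an error $O(\lambda_\ve(1+\av e))\,dx\wedge dt$. Such errors tend to zero in $L^1_{loc}$, by dominated convergence in $t$. We claim that, for all $i,j\in\{0,1,2\}$,
\begin{equation}\label{table}
\omega_i^\pm\wedge\omega_j^\pm\approx0,\qquad \omega_i^-\wedge\omega_j^+\approx2c_\ve f_i^-f_j^+\,dx\wedge dt .
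\end{equation}
For $i+j\le3$ this follows from the preceding estimate and $\ve\av e\le C$. For $i=j=2$ the first relation is trivial. The second is \eqref{second}, because $\omega_2^-\wedge\omega_2^+=\frac12c_\ve\,\varpi_E\wedge\varpi_M$.

The function $V$ is bounded and uniformly $1/2$-H\"older in $x$. Thus $\av{Vf}=V\av f+O(1)$ whenever $f$ is bounded in $L^2(\R)$, and \eqref{dxi} becomes
\begin{equation}\label{frame}
c_\ve\,d\tau\pm d\xi=\Lambda\omega_0^\mp+2\omega_2^\mp+4V\omega_1^\mp+O(1)\,\omega_0^-+O(1)\,\omega_0^+ .
\end{equation}
Here too $O(1)$ is independent of $\Lambda$. By \eqref{Delta}, \eqref{table} and \eqref{frame}, the wedge product of any $\omega_j^\pm$ with $d\xi$ or $d\tau$ is $O(1)\,d\xi\wedge d\tau$. In other words, all six forms have uniformly bounded coefficients in the variables $(\xi,\tau)$. In particular $\Psi_\ve$ and $\av\theta\circ\Psi_\ve$ are uniformly Lipschitz.

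Put $\eta^\pm=\omega_0^\pm+\omega_2^\pm$. For large $\Lambda$ we have $\Lambda+2f_2^\pm+4Vf_1^\pm+O(1)\ge1+f_2^\pm$. So the same three formulas show that, up to errors $\approx0$,
\begin{equation}\label{nondeg}
\eta^-\wedge\eta^+,\quad \eta^-\wedge d\tau,\quad d\tau\wedge\eta^+\ \ge\ C^{-1}d\xi\wedge d\tau .
\end{equation}

\step3 {\em The limit $\ve\to0$.}
Pull all forms back to $\Sigma$. The pullback commutes with $d$ and preserves the $L^1$ norms of $2$-forms. Along a subsequence, $\Psi_\ve\to\Psi$ and $\av\theta\circ\Psi_\ve\to\Theta=\theta\circ\Psi$ locally uniformly, and the forms converge weakly-$*$ in $L^\infty$. We keep their names for the limits. Then \eqref{omega} holds with $c(\Theta)$ and $d\Theta$.

The differentials of the forms are bounded in $L^1_{loc}$. We use the div-curl lemma in the following form \cite{Ev}: wedge products of weakly-$*$ convergent sequences of $1$-forms converge weakly if their differentials are bounded in $L^1_{loc}$. It shows that \eqref{nondeg} and $\omega_i^\pm\wedge\omega_j^\pm=0$ hold in the limit. Therefore
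\[
\begin{pmatrix}\omega_0^\pm&\omega_1^\pm\\ \omega_1^\pm&\omega_2^\pm\end{pmatrix}=H^\pm\eta^\pm,\qquad
H^-=\begin{pmatrix}p&r_0\\r_0&m_0\end{pmatrix},\quad H^+=\begin{pmatrix}q&s_0\\s_0&n_0\end{pmatrix},
\]
with $\tr H^\pm=1$. Wedging with $\eta^\mp$, and using \eqref{table} and $(f_1^\pm)^2\le f_2^\pm$, we find $H^\pm\ge0$. Also
\begin{equation}\label{dPsi}
2\,dx=p\eta^--q\eta^+,\quad 2c\,dt=p\eta^-+q\eta^+,\quad 2c\,d\Theta=r_0\eta^-+s_0\eta^+,\quad dx\wedge dt=\frac{pq}{2c}\,\eta^-\wedge\eta^+ .
\end{equation}

We next identify the limits of the source terms. For continuous $\va$ and for $f\in L^1_{loc}$, the pullbacks satisfy
\begin{align}\label{limits}\begin{split}
\av{\va\mu}\,dx\wedge dt&\rightharpoonup\va(\Psi)\,\omega_2^-\wedge dt,\qquad
\av{\va\nu}\,dx\wedge dt\rightharpoonup\va(\Psi)\,dt\wedge\omega_2^+,\\
\av f\,dx\wedge dt&\rightharpoonup f(\Psi)\,dx\wedge dt .
\end{split}\end{align}
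The first two limits follow from \eqref{table}. The third is clear for continuous $f$. It implies $\int_\Sigma|f|(\Psi)\,dx\wedge dt\le\|f\|_{L^1}$, first for continuous and then for Borel $f$, and so it extends to all $f$ by density.

Take $f=R,S,RS$ and compare with \eqref{table}, noting that $\av{RS}-\av R\av S\to0$ in $L^1_{loc}$. We obtain
\begin{equation}\label{ident}
R(\Psi)\,pq=r_0q,\qquad S(\Psi)\,pq=ps_0,\qquad (RS)(\Psi)\,pq=r_0s_0 .
\end{equation}
Now \eqref{limits} and \eqref{ident} determine $d\varpi_W,d\varpi_E,d\varpi_M$ in the limit. The computation in Appendix \ref{appB} gives
\begin{equation}\label{struct}
d(H^+\eta^+)=(A_0H^++H^+A_0^T)\,\eta^-\wedge\eta^+,\quad
A_0=\frac1{2c}\begin{pmatrix}\kappa r_0&-\kappa p\\-\kappa m_0-\sigma r_0-kv_tp&\ \kappa r_0-\sigma p\end{pmatrix}.
\end{equation}
The same equation holds with the two families exchanged.

The lower left entry of $A_0$ multiplies only $q$ and $s_0$, so its values on $\{q=0\}$ are irrelevant. The terms containing $v_t(\Psi)$ are well defined and locally integrable, because $pq+p|s_0|\le C\sqrt{pq}$.

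\step4 {\em Shifts.}
For a function $Z(x,t)$ in $C\cap H^1_{loc}$, put $L=\left(\begin{smallmatrix}1&0\\Z(\Psi)&1\end{smallmatrix}\right)$ and $H^\pm[Z]=LH^\pm L^T$. Then $H^+[Z]$ satisfies \eqref{struct} with $A_0$ replaced by
\begin{equation}\label{gauge}
LA_0L^{-1}+\frac{p\,\partial_+Z}{2c}\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
For smooth $Z$ this is the product rule, since $dZ\wedge\eta^+=(\partial_+Z)\,dt\wedge\eta^+$. For general $Z$ it follows by mollification, because $\partial_+Z$ is again multiplied only by $pq$ and $ps_0$.

Choose $Z^\pm=k(v\mp cU)$. Since $U_t=v_x$,
\[
\partial_+Z^+-kv_t=-kc^2U_x+\big(k'v-(kc)'U\big)R .
\]
By \eqref{Ubound} and \eqref{ident}, the matrix \eqref{gauge} for $Z=Z^+$ is bounded on $\{q>0\}$. The same holds for the other family. Thus the forms
\[
\eta_*^\pm=\big(\tr H^\pm[Z^\pm]\big)\,\eta^\pm
\]
have {\em bounded} differentials. The scalar factors here are $\simeq1$.

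\step5 {\em The characteristic coordinates.}
Mollify $-\eta_*^+$ in $(\xi,\tau)$ and write the result as $\rho\,(d\xi-\vartheta\,d\tau)$. By \eqref{nondeg} and Step 4, uniformly in the mollification parameter,
\[
\rho\simeq1,\qquad |\vartheta|\le C,\qquad |\rho_\tau+(\vartheta\rho)_\xi|\le C .
\]
For $|\tau|\le\Lambda/2$, solve $\Xi_\tau=\vartheta(\Xi,\tau)$ with $\Xi(Y,-\Lambda/2)=-\Lambda Y$. Along the solutions,
\[
\partial_\tau\log|\rho\,\Xi_Y|=\big(\rho_\tau+(\vartheta\rho)_\xi\big)/\rho=O(1).
\]
Hence $-\Xi_Y\simeq1$, and the differential of the inverse function $Y(\xi,\tau)$ is the mollified form $\eta_*^+$ times a factor $\simeq1$. As the parameter tends to zero, the forms converge almost everywhere, and the factors converge weakly-$*$ along a subsequence. Treating the other family in the same way, we obtain Lipschitz functions $X,Y$ on $\{|\tau|\le\Lambda/2\}$ with
\[
dX=\rho^-\eta^-,\qquad dY=\rho^+\eta^+,\qquad \rho^\pm\simeq1,\qquad X=-Y=\xi/\Lambda\ \text{ on }\ \tau=-\Lambda/2 .
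\]
By \eqref{nondeg}, $X_\xi$, $-Y_\xi$ and the Jacobian of $(X,Y)$ are all $\simeq1$. Changing one variable at a time, we see that $(X,Y)$ is a bi-Lipschitz map of this strip onto a region $\cO$ as in (a).

\step6 {\em Conclusion.}
Set $G^\pm=H^\pm[V]/\rho^\pm$. Then (b) holds. Equations \eqref{dPsi} and \eqref{struct} are unchanged when $(\eta^\pm,H^\pm)$ is replaced by $(\rho^\pm\eta^\pm,H^\pm/\rho^\pm)$. After this replacement,
\[
r_0=r-Vp,\qquad m_0=m-2Vr+V^2p,\qquad p\,\partial_+V=k'vr_0+(kv_t+kcv_x)p\quad\text{on }\{q>0\}.
\]
Inserting these in \eqref{gauge} with $Z=V$ gives \eqref{A}. This proves (c).

Let $\va\in C_c(\R\times(-\frac14,\frac14))$. Integrating \eqref{limits} over $\Sigma$ and using \eqref{ident}, we get
\[
\iint\va(\Psi)\,(q,s,n)\,t_X\,dXdY=\iint\va\,(dx,\tilde S\,dx,d\tilde\nu^t)\,dt .
\]
Changing variables from $X$ to $t$ gives \eqref{push} for a.e.\ $t$. The left side of \eqref{push} is left-continuous in $t$, and the right side is continuous. So (d) holds for every $t$.

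For (e), use the same $\Lambda$ and the same subsequence $\ve\to0$ for both solutions. The maps $(x,t)\mapsto(\xi,\tau)$ agree for $t\le0$. Hence the open sets $\{t<0\}\subset\Sigma$ coincide, and the limit maps and forms agree there. In the coordinates $(Y,\tau)$ of the first solution, $t$ is nondecreasing in $\tau$. Thus $\{t<0\}$ is a union of $\tau$-intervals that start on $\tau=-\Lambda/2$. The function $\hat Y$ of the second solution satisfies $d\hat Y\wedge dY=0$ on this set, so it is constant on these intervals and equals $Y$. Likewise $\hat X=X$ there. \qed

\subsection{Propagation of exactness}

\begin{prop}\label{exact}
If the state of a conservative solution is exact at one time, it is exact at all times. For any conservative solution and a.e.\ $t$, the singular part of $e^t$ is carried by $\{c'(\theta)=0\}$.
\end{prop}

\begin{proof}
By translation in time it suffices to consider $0\le t<1/4$. The map $y(t,\cdot)$ is nonincreasing, because $t_X,t_Y,x_X\ge0\ge x_Y$. It pushes $q\,dY$ forward to Lebesgue measure, so it is absolutely continuous with $y_Y=-q$. Consequently it maps $\{q=0\}$ to a null set, and it is one-to-one on $\{q>0\}$ up to a null set.

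By \eqref{push}, the singular part of $\tilde\nu^t$ is the image of $n\,dY$ restricted to $\{q=0\}$. On $\{q>0\}$ we have $\tilde S(y)=s/q$, and the density of $\tilde\nu^t$ at $y$ is $n/q$. Also $\tilde\nu-\tilde S^2dx=\nu-S^2dx$. Hence the absolutely continuous part of $\nu^t$ is $S^2dx$ if and only if $\det G^+(X(t,Y),Y)=0$ for a.e.\ $Y$. This condition does not depend on $t$, since $(\det G^+)_X=2(\tr A)\det G^+$.

On $\{q=0\}$ we have $s=0$, and so $s_X=0$ almost everywhere. There \eqref{ode} reduces to $\kappa n\,t_X=0$. Integration in $X$ and $Y$ shows that $|\kappa|$ has zero integral against the singular part of $\nu^t$, for a.e.\ $t$. The argument for $\mu^t$ is the same.
\end{proof}

For an exact solution it follows that $\kappa(e-2RS)=cc'\theta_x^2\,dx$ for a.e.\ $t$. Hence $(u,\theta)$ is a weak solution. If $\sigma\ge0$, then \eqref{enineq} follows from \eqref{enid} and $e\ge R^2+S^2$. This proves Theorem \ref{main}(ii).

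\section{Uniqueness and continuous dependence}\label{uniq}

\subsection{Setup}
Take two conservative solutions with the same initial state. We mark the second by a hat and write $\delta f=f-\hat f$. Apply Proposition \ref{lag} to both. For $0<T\le1/8$, let
\[
\Omega=\{(X,Y)\in\cO\cap\hat\cO:\ 0\le t\le T,\ 0\le\hat t\le T\}.
\]
From now on time norms are taken over $(0,T)$, constants $C$ are independent of $T$, and $o_T$ denotes quantities that tend to zero with $T$.

Each horizontal section of $\Omega$ is an interval of bounded length. By Proposition \ref{lag}(e), the two solutions agree at its left endpoint $X_0(Y)$, and $t=\hat t=0$ there. Vertical sections have the same properties, with lower endpoint $Y_0(X)$.

It is convenient to take square roots of $G^\pm$. On a horizontal line, let $w$ solve $w_X=Aw$ with $w=(G^+)^{1/2}$ at $X_0$. Then $G^+=ww^T$. If $a,b\in\R^2$ are the rows of $w$, then $q=|a|^2$, $s=a\cdot b$ and $n=|b|^2$. Define $z$, with rows $\alpha,\beta$, from $G^-$ in the same way. Both $w$ and $z$ are bounded, and
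\begin{align}\label{ab}\begin{split}
a_X&=\frac\kappa{2c}(ra-pb),\qquad\qquad \Theta_X=\frac r{2c}-kv\,t_X,\\
b_X&=\frac{(\kappa r-\sigma p)b-(\kappa m+\sigma r)a}{2c}-2\kappa kb\,v\,t_X+\frac{Na}{2c}+kca\,v_x\,t_X .
\end{split}\end{align}
We measure the difference of the solutions by
\begin{gather*}
D=|\delta x|+|\delta t|+|\delta\Theta|+|\delta w|+|\delta z|,\qquad \ell=\sup_\Omega(|\delta x|+|\delta t|)\le CT,\\
\cV=\|\delta v\|_{L^\infty_tL^2}+\|\delta v_x\|_{L^2_tL^2}.
\end{gather*}

For $t\in[0,T]$, let $X_*(t,Y)$ be the least $X$ at which the larger of $t(X,Y)$ and $\hat t(X,Y)$ equals $t$. Then $(X_*,Y)\in\Omega$, and both times at this point lie in $[t-\ell,t]$. Since $y$ and $\hat y$ are Lipschitz in $t$, we obtain
\begin{equation}\label{dy}
|y(t,Y)-\hat y(t,Y)|\le C\ell .
\end{equation}

Fix $K$ so large that, for $(X,Y)\in\Omega$ and $t\in[0,T]$, the numbers $X$, $-Y$, $y(t,Y)$ and $\hat y(t,Y)$ are within distance $K$ of each other. Put $\va^*(x)=\sup_{|x'|\le K}|\va(x+x')|$. We shall use the elementary inequalities
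\begin{equation}\label{star}
\|\va^*\|_{L^2}^2+\|\va^*\|_{L^\infty}^2\le C\|\va\|_{L^2}\|\va\|_{H^1},\qquad
\Big\|\sup_{|x'|\le l}|\va(\cdot+x')-\va|\Big\|_{L^2}\le2l\|\va'\|_{L^2}.
\end{equation}
Finally, set
\[
\cN(x,t)=\int_{[t-\ell,t+\ell]\cap[0,T]}(\hat v_x)^*(x,t')\,dt' .
\]
By \eqref{vreg} and \eqref{star}, $(\hat v_x)^*\in L^4_tL^2$. Young's inequality therefore gives
\begin{equation}\label{Nbound}
\|\cN\|_{L^2_tL^2}+\|\cN\|_{L^4_tL^2}\le o_T\,\ell .
\end{equation}

\subsection{Comparison in the characteristic coordinates}
Let $\cI(X,Y)=\int_{X_0(Y)}^XD(X',Y)\,dX'$.

\begin{lemma}\label{compare}
If $T$ is small, then $\ell+\|D\|_{L^2(\Omega)}\le C\cV$. Moreover, there is a function $F(Y)$ with $\|F\|_{L^2}\le C\cV$ such that, on almost every horizontal section of $\Omega$,
\begin{equation}\label{pointwise}
|\delta\Theta|+|\delta w|\le C\Big(\cI+F(Y)+\int_{\min(t,\hat t)}^{\max(t,\hat t)}(\hat v_x)^*(-Y,t')\,dt'\Big).
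\end{equation}
\end{lemma}

\begin{proof}
We integrate the equations from $X_0$ to $X$ and subtract. Terms without $v$ are Lipschitz functions of $(\Theta,w,z)$, and they contribute at most $C\cI$. In particular,
\begin{equation}\label{easy}
|\delta x|+|\delta t|+|\delta a|\le C\cI .
\end{equation}
The terms with a factor $t_X$ in \eqref{ab} have the form $\va(t)\,W\,t_X$, where $\va(t)$ is the value of $v$ or $v_x$ at $(y(t,Y),t)$. We compare their values at equal {\em times}. With $\Phi=\int_{\hat t}^{\,t}\hat\va$, integration by parts gives
\begin{align}\label{ibp}\begin{split}
\int_{X_0}^X\big(\va(t)Wt_X-\hat\va(\hat t)\hat W\hat t_X\big)
={}&\int_{X_0}^X(\va-\hat\va)(t)\,Wt_X+(W\Phi)(X)\\
&-\int_{X_0}^X\Phi W_X+\int_{X_0}^X\hat\va(\hat t)\,\delta W\,\hat t_X .
\end{split}\end{align}

\step1 {\em The terms with $v\,t_X$.}
Here $W=k$ or $W=2\kappa kb$, which is bounded and has bounded variation in $X$. Since $\hat v$ is bounded, $|\Phi|\le C|\delta t|\le C\cI$. So the last three terms in \eqref{ibp} are at most $C\cI$. By \eqref{dy}, the first is at most $CF_1(Y)$, where
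\[
F_1(Y)=\int_0^T\big[(\delta v)^*+\ell\,(\hat v_x)^*\big](-Y,t)\,dt,\qquad \|F_1\|_{L^2}+\|F_1\|_{L^\infty}\le C\cV+o_T\ell .
\]
In particular,
\begin{equation}\label{dTheta}
|\delta\Theta|\le C(\cI+F_1).
\end{equation}

\step2 {\em The term $Na/(2c)$.}
This is a Lipschitz function of $(\Theta,w,z,v)$, and its derivative in $v$ is bounded by $C|a||\alpha|=C\sqrt{pq}$. Change the value of $v$ at whichever of the two solutions has the smaller product $pq$. We see that the term contributes at most $C(\cI+F_2)$, where
\[
F_2(Y)=\int|v(\Psi)-\hat v(\hat\Psi)|\,\min(pq,\hat p\hat q)^{1/2}\,dX
\]
and the integral is over the section of $\Omega$.

Multiply $\hat v$ by a cutoff in time to obtain a continuous function in $H^1(\R^2)$ equal to $\hat v$ for $|t|\le1/2$. Let $M\in L^2(\R^2)$ be the Hardy-Littlewood maximal function of its gradient. At all points $P,P'$ of that strip we have the standard inequality (see \cite{Ha})
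\[
|\hat v(P)-\hat v(P')|\le C|P-P'|\big(M(P)+M(P')\big).
\]
Hence
\[
|v(\Psi)-\hat v(\hat\Psi)|\le|\delta v|(\Psi)+C\ell\big(M(\Psi)+M(\hat\Psi)\big).
\]
Applying \eqref{area} to each solution, we obtain
\[
\|F_2\|_{L^2}\le C\|\delta v\|_{L^2_tL^2}+C\ell\|M\|_{L^2(\R\times(0,T))}\le C\cV+o_T\ell .
\]

\step3 {\em The term with $v_x\,t_X$.}
Here $W=kca$, so $|W|\le C\sqrt q$ and $|W_X|\le C\sqrt p$. The first term in \eqref{ibp} is at most $CF_3$, where
\[
F_3(Y)=\int_0^T\big|v_x(y(t,Y),t)-\hat v_x(\hat y(t,Y),t)\big|\sqrt{q(X(t,Y),Y)}\,dt .
\]
By Minkowski's inequality, \eqref{push}, \eqref{dy} and \eqref{star},
\[
\|F_3\|_{L^2}\le C\int_0^T\big(\|\delta v_x\|_{L^2}+\ell\|\hat v_{xx}\|_{L^2}\big)dt\le C\cV+o_T\ell .
\]
Next, $|\Phi|$ is bounded by the integral in \eqref{pointwise}. It is also bounded both by $\cN(-Y,t)$ and by $\cN(X,t)$. Since $p\,dX=2c\,dt$ on horizontal lines, the third term in \eqref{ibp} is at most $CF_4$, where
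\[
F_4(Y)=\|\cN(-Y,\cdot)\|_{L^2(0,T)},\qquad \|F_4\|_{L^2}\le o_T\ell .
\]
By \eqref{easy}, \eqref{dTheta} and $\hat v_x\in L^1_tL^\infty$, the fourth term is at most $C(\cI+F_1)$. This proves \eqref{pointwise} with $F=F_1+F_2+F_3+F_4$, and $\|F\|_{L^2}\le C\cV+o_T\ell$.

To estimate the second term of \eqref{ibp} in $L^2(\Omega)$, we integrate first along vertical lines, where $q\,dY=2c\,dt$:
\[
\iint_\Omega|W\Phi|^2\le C\iint_\Omega\cN(X,t)^2q\,dYdX\le C\|\cN\|_{L^2_tL^2}^2\le o_T\ell^2 .
\]

\step4 {\em Conclusion.}
Adding the corresponding estimates on vertical lines, we arrive at
\[
D\le C\int_{X_0}^XD\,dX'+C\int_{Y_0}^YD\,dY'+\mathcal F,\qquad \|\mathcal F\|_{L^2(\Omega)}\le C\cV+o_T\ell .
\]
In $L^2$ with the weight $\exp(-2\lambda(X+Y))$, each of the two integral operators has norm at most $1/\lambda$. Choose $\lambda$ large and absorb these terms on the bounded sets $\Omega\cap\{X,Y\le j\}$. Then let $j\to\infty$. Since $X+Y$ is bounded on $\Omega$, we obtain
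\[
\|D\|_{L^2(\Omega)}\le C\cV+o_T\ell .
\]

It remains to bound $\ell$. By \eqref{ode},
\[
|\delta x|+|\delta t|\le C\int_{X_0}^X(|\delta\alpha|+|\delta\Theta|)\,dX' .
\]
Estimate the integrand by the versions of \eqref{easy} and \eqref{dTheta} for vertical lines, using the $L^\infty$ bound of Step 1. The resulting double integral of $D$ is over a set of bounded area. Thus
\[
\ell\le C\|D\|_{L^2(\Omega)}+C\cV+o_T\ell\le C\cV+o_T\ell .
\]
For small $T$ the last term is absorbed, and the lemma follows.
\end{proof}

\subsection{Comparison in the original variables}

\begin{lemma}\label{euler}
If $T$ is small, then $\|\delta\theta\|_{L^4_tL^2}+\|\delta(h(\theta)\theta_t)\|_{L^2_tH^{-1}}\le o_T\cV$.
\end{lemma}

\begin{proof}
Let $\psi$ be one of the functions $1,c,h$ of $\theta$. We claim that, for $t\in[0,T]$,
\begin{equation}\label{weaknorm}
\|\delta(\psi\tilde S)(t)\|_{H^{-1}}\le C\cV+C\|\cN(\cdot,t)\|_{L^2}.
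\end{equation}
Take $\va\in C_c^\infty(\R)$ with $\|\va\|_{H^1}\le1$. By \eqref{push},
\[
\int\va\,\psi\tilde S\,dx=\int\va(y(t,Y))\,(\psi s)(X(t,Y),Y)\,dY,
\]
and likewise for the second solution. We compare the two integrals in three moves.

First replace $\va(y)$ by $\va(\hat y)$. Since $|s|\le\sqrt{qn}$ and $\int n\,dY\le C$, the error is at most $C\ell$, by \eqref{dy}, \eqref{push} and \eqref{star}.

Next replace $X(t,Y)$ by $X_*(t,Y)$. Between these two points the time stays in $[t-\ell,t]$. Equations \eqref{ode} give
\[
|(\psi s)_X|\le C\big(mq+pn+|rs|+|r|q+p|s|+(|v|+|v_x|)pq\big).
\]
Using $r^2\le pm$, $s^2\le qn$ and $\|\va\|_{L^\infty}\le C$, we deduce
\[
|\va(\hat y)|\,|(\psi s)_X|\le C\Big(mq+pn+\big((\va^*)^2+v^2+v_x^2\big)(\Psi)\,pq\Big).
\]
By \eqref{area}, the error is again at most $C\ell$. Make the same replacement for the second solution.

Both integrands are now evaluated at $(X_*,Y)\in\Omega$, where one of the two times equals $t$. By \eqref{pointwise}, the difference of the integrals is at most
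\[
C\int\va^*(-Y)\big(\|D(\cdot,Y)\|_{L^2}+F(Y)+\cN(-Y,t)\big)\,dY .
\]
With Lemma \ref{compare} this proves \eqref{weaknorm}.

The same argument applies to $\tilde R$. By \eqref{Nbound}, we conclude that
\begin{equation}\label{L4}
\|\delta(\psi\tilde R)\|_{L^4_tH^{-1}}+\|\delta(\psi\tilde S)\|_{L^4_tH^{-1}}\le o_T\cV .
\end{equation}
Let $B=\int_0^\theta c$, so that $|\delta B|\simeq|\delta\theta|$ and $\delta B(0)=0$. We have
\[
B_x=\tfrac12(\tilde R-\tilde S),\qquad B_t=\tfrac12c(\tilde R+\tilde S)-ckv,\qquad h\theta_t=\tfrac12h(\tilde R+\tilde S)-hkv .
\]
The differences of $ckv$ and $hkv$ are bounded pointwise by $C(|\delta\theta|+|\delta v|)$. Moreover,
\[
\|\delta B(t)\|_{L^2}\le\|\delta B_x(t)\|_{H^{-1}}+\int_0^t\|\delta B_t\|_{H^{-1}}\,dt' .
\]
So \eqref{L4} gives $\|\delta\theta\|_{L^4_tL^2}\le o_T\cV+CT\|\delta\theta\|_{L^4_tL^2}$. The left side is finite, and the first bound follows. The second then follows from the formula for $h\theta_t$.
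\end{proof}

\subsection{Proof of Theorem \ref{main}}
Only uniqueness remains to be proved. By \eqref{defv},
\[
\delta v_t=g(\theta)\,\delta v_{xx}+\big(g(\theta)-g(\hat\theta)\big)\hat u_x+\delta(h\theta_t),\qquad \delta v(0)=0 .
\]
Multiply by $\delta v$ and integrate by parts. Since $\|\delta v\|_{L^4_tL^\infty}\le C\cV$ and $\theta_x\in L^\infty_tL^2$, we obtain
\[
\cV^2\le CT^{1/4}\cV^2+C\|\delta\theta\|_{L^4_tL^2}\|\hat u_x\|_{L^2_tL^2}\cV+C\|\delta(h\theta_t)\|_{L^2_tH^{-1}}\cV .
\]
By Lemma \ref{euler} the right side is $o_T\cV^2$. Hence $\cV=0$ for small $T$, and so $u=\hat u$ and $\theta=\hat\theta$ on $[0,T]$. By Lemma \ref{compare}, $\Psi=\hat\Psi$ and $G^\pm=\hat G^\pm$ on $\Omega$. Then \eqref{push} shows that the measures agree as well.

Suppose that the supremum of the times up to which the solutions agree is finite. By continuity they have the same state at that time, and the argument above continues the agreement past it. This contradiction completes the proof. \qed

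\subsection{Proof of Theorem \ref{cont}}
By Proposition \ref{energy} and Lemma \ref{compact}, every subsequence has a further subsequence that converges to a conservative solution with the limiting initial state. By uniqueness, the whole sequence converges.

Now assume \eqref{diss} and $\cE^j(0)\to\cE(0)$. The left side of \eqref{enid} is a sum of four nonnegative terms:
\[
\tfrac12\|u(t)\|_{L^2}^2,\qquad \tfrac14e^t(\R),\qquad \int_0^t\!\!\int J^2/g,\qquad \tfrac12\int_0^t\!\!\int\sigma(e+2RS).
\]
Each is lower semicontinuous along the sequence, and their sum converges to its value for the limit. Hence each of them converges. This gives the strong convergence of $u^j(t)$ and of $J^j$. If $e^t=(R^2+S^2)\,dx$, then
\[
\limsup_j\int\big((R^j)^2+(S^j)^2\big)dx\le\lim_je^{j,t}(\R)=\int(R^2+S^2)\,dx .
\]
So $R^j(t)$ and $S^j(t)$ converge strongly, and hence so do $\theta^j_t(t)$ and $\theta^j_x(t)$. \qed

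\section{Non-uniqueness without the momentum law}\label{non}

We prove Theorem \ref{nonuniq} by constructing a solution whose wave energy concentrates at one point. Choose $\bar\theta$ with $c'(\bar\theta)\ne0$.

\step1
We claim that, for small $t_1>0$, there is a conservative solution on $[0,t_1]$ with
\begin{equation}\label{terminal}
\theta(t_1)=\bar\theta,\qquad \theta_t(t_1)=0,\qquad \mu^{t_1}=0,\qquad \nu^{t_1}=\delta_0 ,
\end{equation}
where $\delta_0$ is the Dirac mass. Approximate these values as in Section \ref{construct}, and fix the index $j$. Let $J$ belong to the unit ball of $L^2(\R\times(0,t_1))$. Solve \eqref{complex} backward from $t_1$ with $F=\mathcal M_jJ$. Then solve the linear equation for $u$ forward from $u(0)=0$, and put $\mathcal TJ=gu_x+h\theta_t$.

By \eqref{growth} and \eqref{para}, $e^t(\R)\le C$ and $\|\mathcal TJ\|_{L^2}^2\le Ct_1$, uniformly in $j$ and $t_1\le1$. So $\mathcal T$ preserves the ball if $t_1$ is small. The map $J\mapsto F$ is compact into $C^1$, and the forces are supported in a fixed compact set. The classical solution depends continuously on $F$, and it is independent of $F$ outside a compact set. Hence $\mathcal T$ is continuous and compact, and the Schauder theorem gives a fixed point. Lemma \ref{compact}, applied as $j\to\infty$, proves the claim.

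\step2
Continue this solution past $t_1$ by Theorem \ref{main}. The state \eqref{terminal} is exact, and $\|\theta(t)-\bar\theta\|_{L^\infty}\le C|t-t_1|^{1/2}$. By Proposition \ref{exact}, $\mu^t=R^2dx$ and $\nu^t=S^2dx$ for almost every $t$ near $t_1$. Choose such a time $t_0\in(0,t_1)$ with $u(t_0)\in H^1$. By Lemma \ref{Jbound}, $J(t_0)\in L^\infty$. We take the state at $t_0$ as our initial data.

\step3
For $\lambda\in[0,1]$, follow this solution on $[t_0,t_1)$. At time $t_1$, restart it by Theorem \ref{main} with the same $u,\theta,\theta_t$, but with
\[
\mu^{t_1}=\lambda\delta_0,\qquad \nu^{t_1}=(1-\lambda)\delta_0 .
\]
The quantities $u,\theta,\theta_t,e$ have no jump at $t_1$. Therefore the first three equations of \eqref{cons} hold across $t_1$, and so does \eqref{enid}. Both pieces are exact, so $(u,\theta)$ is a weak solution satisfying \eqref{enineq}.

For almost every $t$ slightly larger than $t_1$ we again have $\mu^t=R^2dx$. Since $e^t(\R)$ is continuous, no mass is lost at infinity as $t\downarrow t_1$. Thus $\int R^2dx\to\lambda$ along these times. Different values of $\lambda$ therefore give different functions $\theta$. \qed

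\appendix
\section{}

\subsection{Balance laws for system \eqref{complex}}\label{appA}
Taking real parts in \eqref{complex} gives $\partial_-R-\partial_+S=2\kappa(R^2-S^2)$. Hence $f=2c\theta_x-(R-S)$ satisfies $f_t=2\kappa(R+S)f$, and it vanishes for all time. It follows that $c_x=2\kappa(R-S)$, $\partial_+c=4\kappa cR$ and $\partial_-c=4\kappa cS$. With $\mu=|\cR|^2$ and $\nu=|\cS|^2$, we find
\begin{align*}
R_t-(cR)_x=S_t+(cS)_x&=-\kappa(e-2RS)-\sigma(R+S)-kF,\\
\mu_t-(c\mu)_x&=2\kappa(S\mu-R\nu)-2\sigma(\mu+RS)-2kFR,\\
\nu_t+(c\nu)_x&=2\kappa(R\nu-S\mu)-2\sigma(\nu+RS)-2kFS .
\end{align*}
The first line is the wave equation in \eqref{cons}, and the sum of the other two is the energy law. The momentum law follows by subtracting the identities
\[
\Big(\frac\mu c\Big)_t-\mu_x=\frac{\mu_t-(c\mu)_x-4\kappa S\mu}c,\qquad
\Big(\frac\nu c\Big)_t+\nu_x=\frac{\nu_t+(c\nu)_x-4\kappa R\nu}c .
\]

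\subsection{Derivation of equation \eqref{struct}}\label{appB}
We work with the limit forms on $\Sigma$. The function $c=c(\Theta)$ is Lipschitz, and $dc=2\kappa(\omega_1^-+\omega_1^+)$. By \eqref{omega},
\[
d\omega_0^+=dc\wedge dt,\qquad d\omega_1^+=-d\varpi_W,\qquad 2\,d\omega_2^+=\frac{dc}c\wedge(\omega_2^-+\omega_2^+)+c\,d\varpi_M-d\varpi_E .
\]
Before the limit, $-d\varpi_W$ is the mollification of $Q_W\,dx\wedge dt$. Up to an error that vanishes in $L^1_{loc}$, the form $c_\ve\,d\varpi_M-d\varpi_E$ is the mollification of
\[
(Q_E-cQ_M)\,dx\wedge dt=-4\big(\sigma(\nu+RS)+kv_tS\big)\,dx\wedge dt .
\]
By \eqref{limits} and \eqref{ident}, the limits are obtained by replacing $1,R,S,RS,\mu,\nu$ with $pq$, $r_0q$, $ps_0$, $r_0s_0$, $m_0q$, $pn_0$, respectively, and $dx\wedge dt$ with $\eta^-\wedge\eta^+/(2c)$. Thus
\begin{align*}
2c\,d\omega_0^+&=2\kappa(r_0q-ps_0)\,\eta^-\wedge\eta^+,\\
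2c\,d\omega_1^+&=\big[-\kappa(m_0q+pn_0-2r_0s_0)-\sigma(r_0q+ps_0)-kv_tpq\big]\,\eta^-\wedge\eta^+,\\
2c\,d\omega_2^+&=\big[2\kappa(r_0n_0-m_0s_0)-2\sigma(pn_0+r_0s_0)-2kv_tps_0\big]\,\eta^-\wedge\eta^+ .
\end{align*}
These are the three entries of \eqref{struct}. The equations for the other family follow by the reflection $x\mapsto-x$.

\end{document}
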